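\documentclass[draftclsnofoot,onecolumn,11pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,dsfont,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\MSD}{\mathrm{MSD}}
\newcommand{\hMSD}{\widehat{\mathrm{MSD}}}
\newcommand{\atc}{\mathrm{atc}}
\newcommand{\cta}{\mathrm{cta}}
\newcommand{\cons}{\mathrm{cons}}
\newcommand{\ncop}{\mathrm{ncop}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}
\title{A Short Proof that Diffusion Strategies Outperform Consensus Strategies over Adaptive Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nodes of an adaptive network estimate a common parameter from streaming data while exchanging estimates with their neighbors. Tu and Sayed showed that, for homogeneous nodes and a combination matrix with approximately orthonormal eigenvectors, adapt-then-combine diffusion has a network mean-square deviation no larger than that of consensus, combine-then-adapt diffusion, or non-cooperative adaptation. In this work, we give a short proof of their theorem. Writing the deviation as a sum of squared norms reduces the problem to four geometric series. All but one of the comparisons hold term by term, and the remaining one follows from $t+1/t\geq 2$ after taking reciprocals. The proof needs no stability hypothesis, and it replaces the informal approximation in the original statement by an explicit error factor. An example shows that some such factor is necessary. We also prove the accompanying results on stability, convergence rate, and individual nodes, the last without assuming diagonalizability.
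\end{abstract}

\section{Introduction}
Nodes that observe noisy data about the same unknown vector can improve their estimates by averaging them with those of their neighbors. Two ways of doing so are in common use. Consensus strategies \cite{Tsitsiklis86,Nedic09} add a local gradient correction to the neighborhood average, with both terms computed from the previous estimates. Diffusion strategies \cite{Lopes08,Cattivelli10} apply the two operations one after the other, in adapt-then-combine (ATC) or combine-then-adapt (CTA) order. Both families are surveyed in \cite{Sayed13,Sayed14}.

Tu and Sayed \cite{Tu12,Tu12b} compared these strategies under constant step-sizes. Their main performance result, Theorem 3 of \cite{Tu12}, ranks ATC diffusion first in network mean-square deviation (MSD). Its proof has three stages. The left and right eigenvectors of the network transition matrix are determined (Lemma 1 there). The MSD is expanded into a four-fold sum over eigenvector indices, whose cross terms are then evaluated or discarded (Lemma 2 and Appendix C). Finally, the remaining terms are compared, which for consensus is done by maximizing a function of one complex and one real variable over the stability region (Appendix D). For doubly stochastic weights, the two diffusion strategies and the non-cooperative strategy can also be ordered directly from their MSD series \cite{Sayed13}, but that argument does not cover consensus. Vogels, Hendrikx, and Jaggi \cite{Vogels22} use the ratio of the non-cooperative variance to the ATC variance, computed from the eigenvalues of the combination matrix, to define an effective number of neighbors.

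We keep the idea from \cite{Tu12} of comparing the strategies one eigenvalue at a time, and we simplify both the reduction and the comparison. For the reduction, we leave the MSD as a sum of squared Frobenius norms, which is the standard expression for the output variance of a linear system. The eigenvector matrix is then a single left factor that can be dropped, so no cross terms arise. For the comparison, we pass to reciprocals, and the optimization is replaced by the one-line estimate (\ref{eq:key}). The complete argument consists of (\ref{eq:frob}), Lemma \ref{lem:msd}, and the proof of Theorem \ref{thm:main}. It uses no result from \cite{Tu12}.

Our theorems carry the same numbers as their counterparts in \cite{Tu12}. Theorems \ref{thm:stab} and \ref{thm:rate} already have short proofs there, and we include essentially the same arguments for completeness. Theorems \ref{thm:node} and \ref{thm:prim} are obtained here without an eigen-decomposition.

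\section{Estimation Strategies over Networks}
We adopt the model of \cite{Tu12}. At time $i$, node $k\in\{1,\ldots,N\}$ observes a $1\times M$ regressor $\boldsymbol{u}_{k,i}$ and the scalar
\begin{equation}\label{eq:model}
\boldsymbol{d}_k(i)=\boldsymbol{u}_{k,i}w^\circ+\boldsymbol{v}_k(i),
\end{equation}
where $w^\circ$ is unknown. Regressors and noises have zero mean and are independent over time, over nodes, and of each other. We write $R_{u,k}=\mathbb{E}\boldsymbol{u}_{k,i}^*\boldsymbol{u}_{k,i}>0$, and we collect the noise variances in $\Sigma_v=\mathrm{diag}\{\sigma^2_{v,1},\ldots,\sigma^2_{v,N}\}>0$.

\subsection{Non-Cooperative Strategy}
A node working alone runs the LMS filter with step-size $\mu_k>0$:
\begin{equation}
w_{k,i}=w_{k,i-1}+\mu_ku_{k,i}^*[d_k(i)-u_{k,i}w_{k,i-1}].
\end{equation}

\subsection{Cooperative Strategies}
Node $k$ gives weight $a_{l,k}$ to node $l$, and this weight is zero unless $l$ lies in the neighborhood of $k$. The combination matrix $A=[a_{l,k}]$ is left-stochastic, and we abbreviate its transpose by $P$:
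\begin{equation}
\boxed{P\triangleq A^T,\qquad a_{l,k}\geq 0,\qquad P\mathds{1}=\mathds{1}}
\end{equation}
where $\mathds{1}$ is the all-ones vector. Since $P$ does not increase the maximum norm, its eigenvalues satisfy $|\lambda_l|\leq 1$. We number them so that $\lambda_1=1$. With $\phi_{k,i-1}=\sum_l a_{l,k}w_{l,i-1}$, the cooperative strategies are
\begin{align}
\text{(consensus)}\quad w_{k,i}&=\phi_{k,i-1}+\mu_ku_{k,i}^*[d_k(i)-u_{k,i}w_{k,i-1}]\\
\text{(CTA diffusion)}\quad w_{k,i}&=\phi_{k,i-1}+\mu_ku_{k,i}^*[d_k(i)-u_{k,i}\phi_{k,i-1}]\\
\text{(ATC diffusion)}\quad w_{k,i}&=\sum_l a_{l,k}\left(w_{l,i-1}+\mu_lu_{l,i}^*[d_l(i)-u_{l,i}w_{l,i-1}]\right).
\end{align}

\section{Mean-Square Performance Analysis}
\subsection{Network Error Recursion}
Stack the errors $w^\circ-\boldsymbol{w}_{k,i}$ into a vector $\tilde{\boldsymbol{w}}_i$. Substituting (\ref{eq:model}) into any of the four updates gives a recursion $\tilde{\boldsymbol{w}}_i=\boldsymbol{\mathcal{B}}_i\tilde{\boldsymbol{w}}_{i-1}-\boldsymbol{y}_i$. The matrices $\B=\mathbb{E}\boldsymbol{\mathcal{B}}_i$ and $\Y=\mathbb{E}\boldsymbol{y}_i\boldsymbol{y}_i^*$ are given in the first two rows of Table \ref{tab}, where
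\begin{equation}
\mathcal{P}=P\otimes I_M,\qquad \mathcal{D}=\mathrm{diag}\{\mu_kR_{u,k}\},\qquad \mathcal{Q}=\mathrm{diag}\{\mu_k^2\sigma^2_{v,k}R_{u,k}\}.
\end{equation}

\begin{table}[t]
\centering
\caption{Coefficient matrices of the four strategies. The last two rows apply to homogeneous nodes, with $q=1-\delta$.}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline & \textbf{ATC diffusion} & \textbf{CTA diffusion} & \textbf{Consensus} & \textbf{Non-cooperative}\\
\hline\hline $\B$ & $\mathcal{P}(I-\mathcal{D})$ & $(I-\mathcal{D})\mathcal{P}$ & $\mathcal{P}-\mathcal{D}$ & $I-\mathcal{D}$\\
\hline $\Y$ & $\mathcal{P}\mathcal{Q}\mathcal{P}^T$ & $\mathcal{Q}$ & $\mathcal{Q}$ & $\mathcal{Q}$\\
\hline\hline $b_\delta(\lambda)$ & $q\lambda$ & $q\lambda$ & $\lambda-\delta$ & $q$\\
\hline $g(\lambda)$ & $\lambda$ & $1$ & $1$ & $1$\\
\hline
\end{tabular}
\end{table}

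\subsection{Mean Stability}
The mean error obeys $\mathbb{E}\tilde{\boldsymbol{w}}_i=\B\,\mathbb{E}\tilde{\boldsymbol{w}}_{i-1}$, so its decay is governed by the spectral radius $\rho(\B)$.

\begin{thm}[Stability]\label{thm:stab}
For every left-stochastic $A$,
\begin{equation}
\rho(\B_\atc)=\rho(\B_\cta)\leq\rho(\B_\ncop).
\end{equation}
If $A$ is symmetric, then the eigenvalues, listed in decreasing order, satisfy $\lambda_l(\B_\cons)\leq\lambda_l(\B_\ncop)$ for every $l$.
\end{thm}
\begin{proof}
See Appendix \ref{app:stab}.
\end{proof}

Thus, stable nodes always form a stable diffusion network. Consensus has no such guarantee. For example, take two nodes with $M=1$ and $\mu_kR_{u,k}=1/2$, each placing all its weight on the other. Then $\rho(\B_\ncop)=1/2$, while $\B_\cons$ has the eigenvalue $-3/2$.

\subsection{Mean-Square Deviation}
The quantities compared in \cite{Tu12} are
\begin{equation}\label{eq:def}
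\boxed{\MSD_k=\sum_{j=0}^\infty\mathrm{Tr}\left[(e_k^T\otimes I_M)\B^j\Y\B^{*j}(e_k\otimes I_M)\right],\qquad
\MSD=\frac1N\sum_{k=1}^N\MSD_k}
\end{equation}
where $e_k$ is the $k$th standard basis vector. They arise as the steady-state error variances under the usual small step-size approximation, which replaces $\boldsymbol{\mathcal{B}}_i$ by its mean. Like the MSD theorems of \cite{Tu12}, ours are statements about the series (\ref{eq:def}), which we take as the definition. The terms are nonnegative, and a divergent series is assigned the value $+\infty$.

\section{Comparison of Mean-Square Performance for Homogeneous Agents}
The remaining results concern the following setting.

\begin{assumption}\label{as:hom}
The nodes share a step-size $\mu_k=\mu$ and a covariance matrix $R_{u,k}=R_u$. Their noise variances may differ.
\end{assumption}

Applying the same unitary change of basis at every node affects neither (\ref{eq:def}) nor $\rho(\B)$. We may therefore take $\mu R_u=\mathrm{diag}\{\delta_1,\ldots,\delta_M\}$, with every $\delta_m>0$. The $M$ coordinates then decouple. On coordinate $m$, the matrices $\B$ and $\Y$ act as
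\begin{equation}\label{eq:blocks}
b_{\delta_m}(P)\qquad\text{and}\qquad\mu\delta_m\,g(P)\Sigma_vg(P)^T
\end{equation}
for the polynomials $b_\delta$ and $g$ of Table \ref{tab}. Since $\mathrm{Tr}(XX^*)=\|X\|_F^2$, definition (\ref{eq:def}) becomes
\begin{equation}\label{eq:frob}
\boxed{\MSD=\frac1N\sum_{m=1}^M\mu\delta_m\sum_{j=0}^\infty\left\|b_{\delta_m}(P)^jg(P)\Sigma_v^{1/2}\right\|_F^2.}
\end{equation}
To obtain $\MSD_k$, omit the factor $1/N$ and keep only row $k$ of the matrix inside the norm.

\subsection{Spectral Properties of $\B$}
\begin{thm}[Convergence rates]\label{thm:rate}
Under Assumption \ref{as:hom},
\begin{equation}
\rho(\B_\atc)=\rho(\B_\cta)=\rho(\B_\ncop)\leq\rho(\B_\cons).
\end{equation}
The last relation is an equality if $A=I_N$ or if
\begin{equation}\label{eq:small}
\mu\leq\min_{l\neq1}\frac{1-|\lambda_l|}{\lambda_{\min}(R_u)+\lambda_{\max}(R_u)}.
\end{equation}
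\end{thm}
\begin{proof}
See Appendix \ref{app:rate}.
\end{proof}

\subsection{Network MSD Performance}
We now turn to the main theorem. As in \cite{Tu12}, we require a basis of eigenvectors.

\begin{assumption}\label{as:diag}
We have $P=U\Lambda U^{-1}$, where $\Lambda=\mathrm{diag}\{\lambda_1,\ldots,\lambda_N\}$ and the columns of $U$ have unit norm.
\end{assumption}

The theorem of \cite{Tu12} further asks that the columns of $U$ be approximately orthonormal. We measure this by
\begin{equation}
\varepsilon\triangleq\|U^*U-I_N\|_2.
\end{equation}
One can take $\varepsilon=0$ for every normal $A$, and in particular for symmetric or circulant weights. Let $s_l^*$ denote row $l$ of $U^{-1}$. For each strategy, define
\begin{equation}\label{eq:hat}
V(\lambda,\delta)\triangleq\sum_{j=0}^\infty\left|b_\delta(\lambda)^jg(\lambda)\right|^2,\qquad
\hMSD\triangleq\frac1N\sum_{m=1}^M\sum_{l=1}^N\mu\delta_m\,(s_l^*\Sigma_vs_l)\,V(\lambda_l,\delta_m).
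\end{equation}
For a stable strategy, $V=|g|^2/(1-|b_\delta|^2)$. In that case, $\hMSD$ is exactly the expression that \cite{Tu12} substitutes for the network MSD when proving its Theorem 3.

\begin{lem}[Reduction to scalars]\label{lem:msd}
Under Assumptions \ref{as:hom} and \ref{as:diag}, if $\varepsilon<1$, then every strategy satisfies
\begin{equation}
(1-\varepsilon)\,\hMSD\leq\MSD\leq(1+\varepsilon)\,\hMSD.
\end{equation}
\end{lem}
\begin{proof}
The matrix inside the norm in (\ref{eq:frob}) is $UX$, where row $l$ of $X$ is $b_{\delta_m}(\lambda_l)^jg(\lambda_l)\,s_l^*\Sigma_v^{1/2}$. Replacing $\|UX\|_F^2$ by $\|X\|_F^2$ therefore turns (\ref{eq:frob}) into (\ref{eq:hat}). Moreover, $\|UX\|_F^2=\mathrm{Tr}(X^*U^*UX)$ lies between $(1-\varepsilon)\|X\|_F^2$ and $(1+\varepsilon)\|X\|_F^2$.
\end{proof}

\begin{thm}[Ordering of network MSDs]\label{thm:main}
Under Assumptions \ref{as:hom} and \ref{as:diag}, for every $\mu>0$,
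\begin{align}
\hMSD_\atc&\leq\hMSD_\cta\leq\hMSD_\ncop,\label{eq:m1}\\
\hMSD_\atc&\leq\hMSD_\cons.\label{eq:m2}
\end{align}
If $\mu\lambda_{\min}(R_u)\geq1$, then also
\begin{equation}\label{eq:m3}
\hMSD_\ncop\leq\hMSD_\cons.
\end{equation}
When $\varepsilon=0$, the same inequalities hold for $\MSD$ itself. When $0<\varepsilon<1$, each of them holds for $\MSD$ after its larger side is multiplied by $(1+\varepsilon)/(1-\varepsilon)$.
\end{thm}
\begin{proof}
The statements about $\MSD$ follow from those about $\hMSD$ by Lemma \ref{lem:msd}. The weights in (\ref{eq:hat}) are positive and common to all strategies, so it suffices to compare the values of $V$ for $|\lambda|\leq1$ and $\delta>0$. With $t=|\lambda|^2\leq1$ and $q=1-\delta$, these values are
\begin{equation}
V_\atc=t\sum_{j\geq0}(tq^2)^j,\quad
V_\cta=\sum_{j\geq0}(tq^2)^j,\quad
V_\ncop=\sum_{j\geq0}q^{2j},\quad
V_\cons=\sum_{j\geq0}|\lambda-\delta|^{2j}.
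\end{equation}
Inequality (\ref{eq:m1}) holds term by term because $t\leq1$. So does (\ref{eq:m3}), because $|\lambda-\delta|\geq\delta-1=|q|$ when $\delta\geq1$.

For (\ref{eq:m2}), we may assume $t>0$ and $|\lambda-\delta|<1$, since otherwise $V_\atc=0$ or $V_\cons=\infty$. Using $\mathrm{Re}\,\lambda\leq1$ and then $2-t\leq1/t$, we get
\begin{equation}\label{eq:key}
\boxed{0<\frac1{V_\cons}=1-t+2\delta\,\mathrm{Re}\,\lambda-\delta^2\;\leq\;2-t-q^2\;\leq\;\frac1t-q^2.}
\end{equation}
In particular $tq^2<1$, so the series for $V_\atc$ converges and the right-hand side equals $1/V_\atc$.
\end{proof}

Estimate (\ref{eq:key}) also explains the result. For $|q|<1$, a node working alone has precision $1/V_\ncop=1-q^2$. Consensus raises this precision by at most $1-t$, whereas ATC diffusion raises it by $(1-t)/t$. Furthermore, the first inequality in (\ref{eq:key}) is strict unless $\lambda=1$. Hence, (\ref{eq:m2}) is strict whenever $A\neq I_N$ and its left-hand side is finite.

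\subsection{MSD of Individual Nodes}
Assumption \ref{as:diag} is not needed in this subsection. Suppose that the nodes are stable on their own, i.e., $\mu\lambda_{\max}(R_u)<2$. Fix a node $k$ and a coordinate $m$, and set
\begin{equation}
\theta=(1-\delta_m)^2<1,\qquad h_j=e_k^TP^j\Sigma_v(P^T)^je_k.
\end{equation}
The sequence $h_j$ is bounded because the rows of $P^j$ are probability vectors. By (\ref{eq:blocks}), coordinate $m$ contributes $\mu\delta_mS$ to $\MSD_k$, where
\begin{equation}\label{eq:S}
S_\atc=\sum_{j\geq0}\theta^jh_{j+1},\qquad S_\cta=\sum_{j\geq0}\theta^jh_j,\qquad S_\ncop=\sum_{j\geq0}\theta^jh_0.
\end{equation}
Separating the first term of $S_\cta$ gives
\begin{equation}\label{eq:convex}
\boxed{S_\cta=(1-\theta)S_\ncop+\theta S_\atc.}
\end{equation}
The CTA value is thus a convex combination of the other two. This identity takes the place of Lemmas 3 and 4 of \cite{Tu12}.

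\begin{thm}[Ordering of individual MSDs]\label{thm:node}
Under Assumption \ref{as:hom}, if $\mu\lambda_{\max}(R_u)<2$ and $\Sigma_v-A^T\Sigma_vA\geq0$, then
\begin{equation}
\MSD_{\atc,k}\leq\MSD_{\cta,k}\leq\MSD_{\ncop,k}\quad\text{for every }k.
\end{equation}
\end{thm}
\begin{proof}
We have $h_j-h_{j+1}=e_k^TP^j(\Sigma_v-P\Sigma_vP^T)(P^T)^je_k\geq0$. The three series in (\ref{eq:S}) are therefore ordered term by term.
\end{proof}

A weaker condition suffices for small step-sizes when $A$ is primitive, meaning that some power of $A$ has only positive entries. For such a matrix, the Perron--Frobenius theorem \cite{Horn85} gives $P^j\to\mathds{1}\pi^T$ for a probability vector $\pi$. In the notation of \cite{Tu12}, $\pi=s_1/\sqrt N$.

\begin{thm}[Ordering of individual MSDs for primitive weights]\label{thm:prim}
Let Assumption \ref{as:hom} hold, let $A$ be primitive, and suppose that $\pi^T\Sigma_v\pi<\sigma^2_{v,k}$ for every $k$. Then, for all sufficiently small $\mu>0$,
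\begin{equation}
\MSD_{\atc,k}<\MSD_{\cta,k}<\MSD_{\ncop,k}\quad\text{for every }k.
\end{equation}
For primitive $A$ and $N\geq2$, the condition on $\pi$ follows from $\Sigma_v-A^T\Sigma_vA\geq0$.
\end{thm}
\begin{proof}
See Appendix \ref{app:prim}.
\end{proof}

\section{Example: Nearly Orthonormal Eigenvectors}
It is natural to ask whether a small enough $\varepsilon$ makes the inequalities of Theorem \ref{thm:main} exact for $\MSD$. The following example shows that no threshold independent of the network can do so. Take $M=1$, $R_u=1$, and $\mu=1/2$. Consider a star with $K\geq2$ leaves that keep their own estimates and a hub, numbered $N=K+1$, that averages the leaves:
\begin{equation}
P=\begin{bmatrix}I_K&0\\ \mathds{1}^T/K&0\end{bmatrix},\qquad \Sigma_v=\mathrm{diag}\{1,\eta,\ldots,\eta\}.
\end{equation}
As eigenvectors, choose $\mathds{1}/\sqrt N$, $e_N$, and an orthonormal basis of the zero-sum vectors supported on the leaves. Only the first two fail to be orthogonal, so $\varepsilon=1/\sqrt N$. All four strategies have $\rho(\B)=1/2$.

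Write $f_j(\lambda)=b_{1/2}(\lambda)^jg(\lambda)$. Since $P^2=P$, we have $f_j(P)=f_j(1)P+f_j(0)(I-P)$, and therefore
\begin{equation}
f_j(P)e_1=f_j(1)\,e_1+\frac{f_j(1)-f_j(0)}{K}\,e_N.
\end{equation}
Every strategy has $f_j(1)=2^{-j}$. By (\ref{eq:frob}), as $\eta\to0$,
\begin{equation}
4N\cdot\MSD\;\to\;\frac43+\frac{c}{K^2},\qquad c=\sum_{j\geq0}\left(2^{-j}-f_j(0)\right)^2.
\end{equation}
For the non-cooperative, CTA, consensus, and ATC strategies, $f_j(0)$ equals $2^{-j}$, $0^j$ (with $0^0=1$), $(-2)^{-j}$, and $0$, respectively. The corresponding values of $c$ are $0$, $1/3$, $16/15$, and $4/3$. Hence, for small $\eta>0$,
\begin{equation}
\MSD_\ncop<\MSD_\cta<\MSD_\cons<\MSD_\atc,
\end{equation}
although $\varepsilon\to0$ as $N\to\infty$. Under approximate orthonormality, the theorem of \cite{Tu12} must therefore be read as a statement about $\hMSD$, or about $\MSD$ up to an error factor. Theorem \ref{thm:main} proves both versions.

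\section{Concluding Remarks}
We derived the network MSD comparison of Tu and Sayed from one norm formula and four geometric series. The only comparison that does not hold term by term, that of ATC diffusion with consensus, reduces to $t+1/t\geq2$. The argument covers complex eigenvalues and all step-sizes, and it bounds the error caused by non-orthogonal eigenvectors. The comparisons at individual nodes follow from the series (\ref{eq:S}) and require no eigenvector basis.

\appendices
\section{Proof of Theorem \ref{thm:stab}}\label{app:stab}
The square matrices $\mathcal{P}(I-\mathcal{D})$ and $(I-\mathcal{D})\mathcal{P}$ are products of the same two factors, so they have the same eigenvalues. Let $\B_\cta x=\beta x$, where $x\neq0$ has blocks $x_1,\ldots,x_N$, and choose $k$ so that $\|x_k\|$ is largest. Since $I_M-\mu_kR_{u,k}$ is Hermitian, its norm is its spectral radius, which is at most $\rho(\B_\ncop)$. Hence,
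\begin{equation}
|\beta|\,\|x_k\|=\Big\|(I_M-\mu_kR_{u,k})\sum_la_{l,k}x_l\Big\|\leq\rho(\B_\ncop)\,\|x_k\|.
\end{equation}
If $A$ is symmetric, then $\B_\ncop$ and $\B_\cons$ are Hermitian and $\B_\ncop-\B_\cons=(I_N-A)\otimes I_M\geq0$. The second claim follows from Weyl's monotonicity theorem \cite{Horn85}: if $X\leq Y$ are Hermitian, then $\lambda_l(X)\leq\lambda_l(Y)$ for all $l$.

\section{Proof of Theorem \ref{thm:rate}}\label{app:rate}
By (\ref{eq:blocks}), the eigenvalues of $\B$ are the numbers $b_{\delta_m}(\lambda_l)$. For diffusion they are $(1-\delta_m)\lambda_l$, whose largest modulus is $\max_m|1-\delta_m|=\rho(\B_\ncop)$. For consensus they are $\lambda_l-\delta_m$. Those with $l=1$ already attain modulus $\rho(\B_\ncop)$, and there are no other values if $A=I_N$. Under (\ref{eq:small}), those with $l\neq1$ satisfy
\begin{equation}
|\lambda_l-\delta_m|\leq|\lambda_l|+\mu\lambda_{\max}(R_u)\leq1-\mu\lambda_{\min}(R_u)\leq\rho(\B_\ncop).
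\end{equation}

\section{Proof of Theorem \ref{thm:prim}}\label{app:prim}
Fix $k$ and $m$. Since $P^j\to\mathds{1}\pi^T$, we have $h_j\to h_\infty\triangleq\pi^T\Sigma_v\pi$. The weights $(1-\theta)\theta^j$ sum to one, and each tends to zero as $\theta\uparrow1$. Consequently, as $\mu\to0$,
\begin{equation}
(1-\theta)S_\atc\to h_\infty<\sigma^2_{v,k}=(1-\theta)S_\ncop.
\end{equation}
For small $\mu$, we thus have $S_\atc<S_\ncop$ and $0<\theta<1$ for all of the finitely many pairs $(k,m)$. By (\ref{eq:convex}), $S_\cta$ lies strictly between the two. Multiplying by $\mu\delta_m$ and summing over $m$ proves the ordering.

For the last claim, iterate $\Sigma_v\geq P\Sigma_vP^T$ and pass to the limit to get $\Sigma_v\geq h_\infty\mathds{1}\mathds{1}^T$. Evaluating both quadratic forms at $\Sigma_v^{-1}\mathds{1}$ gives $\tau\geq h_\infty\tau^2$, where $\tau=\sum_l\sigma_{v,l}^{-2}$. Since $N\geq2$, it follows that $h_\infty\leq1/\tau<\sigma^2_{v,k}$ for every $k$.

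\end{document}
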